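\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,shuffle}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tV}{\widetilde{V}}

\title[A Short Proof of Consistency]{Path-Dependent SDEs: A Short Proof of Consistency for Expected Signature Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

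\begin{document}

\begin{abstract}
We give a short proof of the theorem of Semnani, Guan, Robeva and Lee that the Expected Signature Matching Method consistently estimates the parameters of a linear signature SDE. The hypotheses and the explicit bound on the number of Picard iterations are unchanged. The truncated signature of the solution solves a homogeneous quadratic equation, and so does the list of its Picard iterations. We bound the solutions of all such equations, independently of the dimension, by one induction with Cauchy's estimate. The Schwarz lemma turns this bound into geometric convergence of the iterations, and Brouwer's theorem gives the estimator. Every estimate on the iterations is proved directly, using only ordinary differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential equations (SDEs) are often used to model systems with memory, in which the drift and diffusion at time $t$ depend on the whole trajectory up to $t$. A basic example is
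\[
 dY_t=-\theta\Big(\int_0^t Y_s\,ds\Big)dt+dW_t,\qquad Y_0=0 .
\]
The integral in the drift is one coordinate of the \emph{path signature} $\bY_t$, the collection of iterated integrals of the path $(t,Y_t)$. Letting every coefficient be a linear functional of the truncated signature gives the \emph{linear signature SDEs} of~\cite{CST},
\begin{equation}\label{eq:sde}
 dY^i_t=\langle\theta_{i,0},\bY_t\rangle\,dt+\sum_{j=1}^n\langle\theta_{i,j},\bY_t\rangle\circ dW^j_t,\qquad i=1,\dots,m.
\end{equation}
For recent work on signature equations with Lipschitz driving signals, see~\cite{CCHH}.
\medskip

Semnani, Guan, Robeva and Lee~\cite{SGRL} estimate $\theta$ by the \emph{Expected Signature Matching Method} (ESMM), which Papavasiliou and Ladroue~\cite{PL} had introduced for equations without memory. On the event that the noise is small, the expectation of the $r$th Picard iteration is a polynomial $P_r(\theta)$, which approximates the corresponding expectation $P(\theta)$ for the solution. The method equates $P_r(\theta)$ with an average over $N$ observed trajectories. The main result of their paper, \cite[Theorem 5.11]{SGRL}, is that this procedure is consistent.

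Their proof has an analytic part and a topological part. The first reopens the proofs of the rough integration theorem and the Universal Limit Theorem in~\cite{LCL}, in order to follow the dependence of the constants on $\theta$ and on a modification of the vector field. The second constructs Miranda domains and applies a generalization of Miranda's theorem. In this article, we replace both parts.
\medskip

\textbf{Convergence of Picard Iterations.}
The signature of the solution of~\eqref{eq:sde} solves an equation with a homogeneous quadratic vector field. In Section~\ref{sec:quadratic}, we bound the solution of any such equation with a constant that does not depend on the dimension. The first $r$ Picard iterations jointly solve an equation of the same kind, so they obey the same bound. No separate contraction estimate is needed. As functions of a complex initial value, the solution and its $r$th iteration agree to high order at the origin, and the Schwarz lemma gives the following (see Theorem~\ref{thm:picard} and Section~\ref{sec:sde}).

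\begin{theorem}[Informal]
Let the driving signal be a geometric $p$-rough path $\bX$. There is a constant $c=c(p,n)>0$ such that, if $\kappa\coloneqq(1+\|\theta\|)\|\bX\|_p/c<1$, then the $r$th Picard iteration is within $\kappa^{r+1}$ of the solution.
\end{theorem}

\textbf{Consistency of the Estimator.}
In Section~\ref{sec:esmm}, we find the estimator as a fixed point of a Newton map with frozen Jacobian. The triangle inequality shows that this map sends a small cube into itself, so Brouwer's theorem applies. This recovers the theorem of~\cite{SGRL}, which we state in full, with its explicit rate, as Theorem~\ref{thm:consistency}.

\begin{theorem}[Informal]
Assume that $P$ has an invertible derivative at the true parameter $\theta_0$. With probability one, for every $\varepsilon>0$, the matching equations have a solution within $\varepsilon$ of $\theta_0$ once $N$ and $r$ are large. The number of iterations required is $O(\log(1/\varepsilon))$.
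\end{theorem}

Several of our ingredients have precedents. The lifted equation and the estimator are those of~\cite{SGRL}, and the shuffle argument showing that $P_r$ is a polynomial comes from~\cite{PL,SGRL}. Induction over time scales, with a gain from terms of order greater than $p$, is the mechanism behind Davie's estimate~\cite{Davie,FV} and Bailleul's construction of flows~\cite{Bailleul}. Dimension-free estimates~\cite{BGLY} and convergence rates for Picard iterations~\cite{LCL,LY} are known for general vector fields, and successive iterations are already coupled in a larger system in~\cite[Chapter 5]{LCL}. A complex scaling parameter is used in~\cite{BZ,FZ} to deduce the convergence of Taylor expansions from a bound on the solution. What we add is the use of Cauchy's estimate inside the induction, where it produces that bound, and the passage from the bound to convergence of the iterations by the Schwarz lemma. The last step is classical. Brouwer's theorem was applied to estimating equations in~\cite{AS}, and its application to perturbations of an invertible linear map appears in~\cite{Koshiba}.

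No result of~\cite{SGRL} is used in our proofs. Section~\ref{sec:prelim} lists the standard facts that we do use. Appendix~\ref{apx:notation} collects notation, and Appendix~\ref{apx:proofs} contains two routine verifications.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$ and $p\ge1$, and put $\ell\coloneqq\lfloor p\rfloor$. Driving signals take values in $U=\R^{n+1}$, with coordinates indexed by $0,\dots,n$. Tensor spaces carry their Euclidean norms. A \emph{BV path} is a continuous path of bounded variation.

\subsection{Path Signatures and Rough Paths}
For a BV path $X:[0,T]\to U$ and a word $J=(j_1,\dots,j_k)$ of length $|J|=k$, set
\[
 \bX^J_{s,t}\coloneqq\int_{s<t_1<\dots<t_k<t}dX^{j_1}_{t_1}\cdots dX^{j_k}_{t_k},\qquad \bX^{\emptyset}_{s,t}\coloneqq1,
\]
and let $\bX^k_{s,t}\in U^{\otimes k}$ be the tensor with these coordinates. The \emph{shuffle identity} states that $\bX^I_{s,t}\bX^J_{s,t}=\sum_{w\in I\shuffle J}\bX^w_{s,t}$, where $w$ runs over the interleavings of $I$ and $J$, with multiplicity. The space $G\Omega_p(U)$ of \emph{geometric $p$-rough paths} consists of the limits of signatures of BV paths in the metric
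\[
 d_p(\bX,\widetilde\bX)\coloneqq\max_{1\le k\le\ell}\ \sup_{0=t_0<\dots<t_{i_*}=T}\Big(\sum_i\big\|\bX^k_{t_{i-1},t_i}-\widetilde\bX^k_{t_{i-1},t_i}\big\|^{p/k}\Big)^{1/p}.
\]
We write $\|\bX\|_p\coloneqq d_p(\bX,\mathbf 0)$, where $\mathbf 0$ is the signature of a constant path. We quote three facts.

\begin{enumerate}
\item[(R1)] \cite[Proposition 3.3.2]{LQ} The function
\[
 \omega(s,t)\coloneqq\sum_{k=1}^{\ell}\ \sup_{s=t_0<\dots<t_{i_*}=t}\ \sum_i\|\bX^k_{t_{i-1},t_i}\|^{p/k}
\]
is continuous, vanishes for $s=t$, and satisfies $\omega(s,u)+\omega(u,t)\le\omega(s,t)$.
\item[(R2)] \cite[Theorems 3.7 and 3.10]{LCL} For every word $J$, the map $\bX\mapsto\bX^J_{0,T}$ extends continuously to $G\Omega_p(U)$, and is bounded on bounded sets.
\item[(R3)] \cite[Theorems 4.12 and 5.3]{LCL} Let $f$ be a $\operatorname{Lip}(\gamma)$ vector field with $\gamma>p$. The solution of $dy=f(y)\,d\bX$ with a given initial value, and each of its Picard iterations, are defined for all $\bX\in G\Omega_p(U)$. Their values at each time are continuous in $\bX$. For BV paths, they are the classical solution and iterations.
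\end{enumerate}
Facts (R2) and (R3) serve only to define the objects in the theorem and to pass from BV paths to their limits. In particular, we do not quote the convergence of Picard iterations, or any bound on them.

\subsection{Holomorphic Maps}
Consider an ordinary differential equation on a finite-dimensional complex vector space, with polynomial vector fields and a BV driving path. The set of initial values for which the solution exists on a given compact interval is open, and the solution is a holomorphic function of the initial value there.

Let $g(\lambda)=\sum_k g_k\lambda^k$ be holomorphic near the disc $|\lambda|\le R$, with values in a finite-dimensional normed space, and suppose $\|g\|\le S$ on the disc. \emph{Cauchy's estimate} is $\|g_k\|\le SR^{-k}$. If $g(\lambda)=O(|\lambda|^k)$ at $0$, the \emph{Schwarz lemma} gives $\|g(\lambda)\|\le S(|\lambda|/R)^k$ on the disc. Both follow from the scalar case by applying linear functionals of norm one.

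\section{Quadratic Differential Equations}\label{sec:quadratic}

In this section, $X$ is a BV path and $L(s,t)$ is its length on $[s,t]$. Let $Z$ be a finite-dimensional complex normed space, and let $Q_0,\dots,Q_n:Z\times Z\to Z$ be complex bilinear maps with
\[
 \|Q_j(u,v)\|\le b\,\|u\|\,\|v\| .
\]
We study the equation
\begin{equation}\label{eq:quadratic}
 y_t=z+\sum_{j=0}^n\int_s^tQ_j(y_u,y_u)\,dX^j_u ,
\end{equation}
and write $\Phi_{s,t}(z)\coloneqq y_t$ whenever the solution exists on $[s,t]$. Its Picard iterations are
\begin{equation}\label{eq:picard}
 \Phi^0_{s,t}(z)\coloneqq z,\qquad
 \Phi^{r+1}_{s,t}(z)\coloneqq z+\sum_{j=0}^n\int_s^tQ_j\big(\Phi^r_{s,u}(z),\Phi^r_{s,u}(z)\big)\,dX^j_u .
\end{equation}

We call the expression $z$ a \emph{monomial of order $0$}. If $\Pi$ and $\Pi'$ are monomials of orders $k$ and $k'$, we call the expression $Q_j(\Pi,\Pi')$ a \emph{monomial of order $k+k'+1$}. A monomial $\Pi$ of order $k$ is homogeneous of degree $k+1$ in $z$, and $\|\Pi(z)\|\le b^k\|z\|^{k+1}$.

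\begin{lemma}\label{lem:basic}
The following hold for all $r\ge0$ and $0\le s\le t\le T$.
\begin{enumerate}
\item There is a finite list of pairs $(J,\Pi)$, depending only on $r$ and $n$, in which $J$ is a nonempty word and $\Pi$ is a monomial of order $|J|$, such that
\begin{equation}\label{eq:expansion}
 \Phi^r_{s,t}(z)=z+\sum_{(J,\Pi)}\bX^J_{s,t}\,\Pi(z).
\end{equation}
\item If $4(n+1)b\|z\|L(s,t)\le\eta<1$, then $\Phi_{s,t}(z)$ is defined and $\|\Phi_{s,t}(z)-z\|\le\eta\|z\|$.
\item For fixed $X$, we have $\Phi_{s,t}(z)-\Phi^r_{s,t}(z)=O(\|z\|^{r+2})$ as $z\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:proofs}.
\end{proof}

\subsection{A Dimension-Free Bound}
Part (2) of the lemma involves the length of $X$, so it says nothing in the rough limit. The next theorem replaces the length by $\|\bX\|_p$. The idea is that cutting an interval into $K$ pieces enlarges the domain of $\Phi_{s,t}$ by a factor of order $K^{1/p}$, which makes its Taylor coefficients beyond order $\ell$ much smaller than $1/K$.

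\begin{theorem}\label{thm:bound}
There is a constant $c\in(0,1]$, depending only on $p$ and $n$, with the following property. If $b\|z\|\,\|\bX\|_p\le c$, then $\Phi_{0,t}(z)$ is defined and $\|\Phi_{0,t}(z)-z\|\le\frac12\|z\|$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Let $A\ge n+1$ bound the number of pairs in~\eqref{eq:expansion} for $r=\ell$. Since $\ell+1>p$, we can choose an integer $K$ so large that
\[
 R\coloneqq K^{1/p}/3\quad\text{satisfies}\quad R\ge2\quad\text{and}\quad R^{\ell+1}\ge12K .
\]
Put $a\coloneqq1/(4AK)$ and $c\coloneqq a/(\ell+1)$.

We may assume that $X$ is not constant. Measure the size of an interval by
\[
 h(s,t)\coloneqq\omega(0,t)-\omega(0,s)+\nu L(s,t),\qquad\text{where }\nu\coloneqq\|\bX\|_p^p/L(0,T).
\]
By (R1), $h$ is continuous and additive, and $h\ge\omega$. Hence $|\bX^J_{s,t}|\le h(s,t)^{|J|/p}$ for $1\le|J|\le\ell$. Since $h(0,T)\le(\ell+1)\|\bX\|_p^p$, it suffices to prove the following for all $s\le t$ and all $z\in Z$:
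\begin{equation}\label{eq:claim}
 b\|z\|\,h(s,t)^{1/p}\le a
 \quad\Longrightarrow\quad
 \Phi_{s,t}(z)\text{ is defined and }\|\Phi_{s,t}(z)-z\|\le\|z\|/K .
\end{equation}

There is $\delta>0$ such that $L(s,t)\le h(s,t)^{1/p}$ whenever $h(s,t)\le\delta$. For $p>1$ this follows from $L\le h/\nu$, and for $p=1$ from $L=\omega\le h$. On these intervals, \eqref{eq:claim} follows from Lemma~\ref{lem:basic}(2) with $\eta=1/K$. It remains to show that if \eqref{eq:claim} holds on all intervals of size at most some $\delta'$, then it holds on all intervals of size at most $K\delta'$.

Let $h(s,t)\le K\delta'$ and $b\|z\|h(s,t)^{1/p}\le a$. Cut $[s,t]$ into $K$ pieces, each of size $h(s,t)/K$. On each piece, \eqref{eq:claim} applies to every initial value of norm at most $K^{1/p}\|z\|=3R\|z\|$, and shows that the norm grows by a factor of at most $1+1/K$. As $(1+1/K)^K\le3$, the solution started at $\lambda z$ with $|\lambda|\le R$ can be continued through all $K$ pieces in turn, and $\|\Phi_{s,t}(\lambda z)\|\le3R\|z\|$. Lemma~\ref{lem:basic}(3) with $r=0$ and Cauchy's estimate give
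\[
 \Phi_{s,t}(\lambda z)=\lambda z+\sum_{k\ge1}\lambda^{k+1}v_k,\qquad \|v_k\|\le3R^{-k}\|z\| .
\]
For $k\le\ell$ we use a different bound. By Lemma~\ref{lem:basic}(3), $v_k$ is then the sum of the terms with $|J|=k$ in the expansion~\eqref{eq:expansion} of $\Phi^\ell_{s,t}(z)$. There are at most $A$ such terms altogether, and each has norm at most $\big(b\|z\|h(s,t)^{1/p}\big)^k\|z\|\le a\|z\|$. Taking $\lambda=1$, we conclude that
\[
 \|\Phi_{s,t}(z)-z\|\le\big(Aa+6R^{-\ell-1}\big)\|z\|\le\Big(\frac1{4K}+\frac1{2K}\Big)\|z\|\le\frac{\|z\|}{K}.\qedhere
\]
\end{proof}

\subsection{Convergence of Picard Iterations}
Because $c$ does not depend on $Z$, we can apply Theorem~\ref{thm:bound} to any number of iterations at once.

\begin{theorem}\label{thm:picard}
If $\kappa\coloneqq b\|z\|\,\|\bX\|_p/c\le1$, then for all $r\ge0$ and $t\in[0,T]$,
\[
 \|\Phi^r_{0,t}(z)-z\|\le\tfrac12\|z\|
 \qquad\text{and}\qquad
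 \|\Phi_{0,t}(z)-\Phi^r_{0,t}(z)\|\le\kappa^{r+1}\|z\| .
\]
\end{theorem}

\begin{proof}
Give $Z^{r+1}$ the maximum norm, and define
\[
 \widehat Q_j\big((u_0,\dots,u_r),(v_0,\dots,v_r)\big)\coloneqq\big(0,Q_j(u_0,v_0),\dots,Q_j(u_{r-1},v_{r-1})\big).
\]
These bilinear maps again have norm at most $b$. By~\eqref{eq:picard}, the solution of the corresponding quadratic equation started at $(z,\dots,z)$ is $(\Phi^0_{0,t}(z),\dots,\Phi^r_{0,t}(z))$. So Theorem~\ref{thm:bound} gives the first inequality.

The second is trivial if $\kappa=0$. Otherwise, consider $g(\lambda)\coloneqq\Phi_{0,t}(\lambda z)-\Phi^r_{0,t}(\lambda z)$ for $|\lambda|\le1/\kappa$. By Theorem~\ref{thm:bound} and the first inequality, both applied to $\lambda z$, this function is holomorphic and $\|g(\lambda)\|\le\|\lambda z\|\le\|z\|/\kappa$. By Lemma~\ref{lem:basic}(3), $g(\lambda)=O(|\lambda|^{r+2})$. The Schwarz lemma gives $\|g(1)\|\le\kappa^{r+1}\|z\|$.
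\end{proof}

\section{Parametrized Signature SDEs}\label{sec:sde}

We now recall the model of~\cite{SGRL}. Let $V=\R^{m+1}$, with basis $e_0,\dots,e_m$. Fix $q\ge\ell$, and let $\tV\coloneqq\bigoplus_{k=0}^qV^{\otimes k}$ be the truncated tensor algebra, with unit $\bone$. The parameter space $\Theta$ consists of the arrays $\theta=(\theta_{i,j})$ of elements of $\tV$, where $1\le i\le m$ and $0\le j\le n$, and it carries the Euclidean norm. To include time as the zeroth coordinate, put $\theta_{0,0}\coloneqq\bone$ and $\theta_{0,j}\coloneqq0$ for $j\ge1$.

With $X_t=(t,W_t)$, equation~\eqref{eq:sde} reads $dY^i_t=\sum_j\langle\theta_{i,j},\bY_t\rangle\,dX^j_t$. The truncated signature satisfies $d\bY_t=\bY_t\otimes dY_t$, which leads to the \emph{lifted equation}
\begin{equation}\label{eq:lifted}
 d\bY_t=\sum_{j=0}^nQ_j(\bY_t,\bY_t)\,dX^j_t,\quad \bY_0=\bone,
 \qquad\text{where}\quad
 Q_j(u,v)\coloneqq u\otimes\sum_{i=0}^m\langle\theta_{i,j},v\rangle\,e_i .
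\end{equation}
Extend $Q_j$ bilinearly to the complexification $Z$ of $\tV$, with its Hermitian norm. By the Cauchy--Schwarz inequality, \eqref{eq:lifted} is an instance of~\eqref{eq:quadratic} with $z=\bone$ and $b=1+\|\theta\|$.

For a rough driving signal, \cite{SGRL} interprets~\eqref{eq:lifted} through (R3), after replacing the vector field by a $\operatorname{Lip}(\gamma)$ field that agrees with it on $\{u\in\tV:u^\emptyset=1,\ \|u\|\le M\}$. Any such replacement will do for us. The results are called the \emph{$M$-solution} and the \emph{$M$-Picard iterations}.

\begin{remark}\label{rem:cutoff}
Let $X$ be a BV path. The paths $\Phi_{0,\cdot}(\bone)$ and $\Phi^r_{0,\cdot}(\bone)$ are real, and their level zero component is $1$ because that of $Q_j$ vanishes. So if $\Phi_{0,\cdot}(\bone)$ is bounded by $M$, it is the $M$-solution. Likewise, by induction on $r$, the iterations $\Phi^r_{0,\cdot}(\bone)$ and the $M$-Picard iterations coincide as soon as either sequence is bounded by $M$.
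\end{remark}

The method depends on a noise threshold $\cN$ and a radius $\cM$. As in~\cite{SGRL}, fix $\rho>1$, let $\beta=\beta(p)>0$ be the normalizing constant in the definition of rough paths in~\cite{LCL}, write $x!=\Gamma(x+1)$, and set $C\coloneqq\max_{1\le k\le\ell}\big(\beta\,(k/p)!\big)^{p/k}$. These constants enter only through
\[
 \Lambda\coloneqq\frac{2\,C^{1/p}}{(1-\rho^{-1})\,\beta\,(1/p)!}\ \ge\ 2 .
\]

\begin{definition}\label{def:admissible}
Given $\cN,\cM:[0,\infty)\to(0,\infty)$, let $\bY_\theta$ and $\bY_\theta(r)$ denote the $\cM(\|\theta\|)$-solution and the $\cM(\|\theta\|)$-Picard iterations of~\eqref{eq:lifted}. The pair $(\cN,\cM)$ is \emph{admissible} if, for all $\theta\in\Theta$ and all $\bX\in G\Omega_p(U)$ with $\|\bX\|_p<\cN(\|\theta\|)$,
\begin{equation}\label{eq:admissible}
 \|\bY_\theta(r)_t\|\le\cM(\|\theta\|)
 \quad\text{and}\quad
 \|\bY_\theta(r)_t-(\bY_\theta)_t\|\le\Lambda\rho^{-r}\|\bX\|_p
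 \qquad(r\ge1,\ 0\le t\le T).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:admissible}
With $c$ as in Theorem~\ref{thm:bound}, the following pair is admissible:
\[
 \cN(\mu)\coloneqq\frac{c^2}{\rho\,(1+\mu)^2},\qquad\cM(\mu)\coloneqq2 .
\]
\end{proposition}
\begin{proof}
This is a substitution in Theorem~\ref{thm:picard}; see Appendix~\ref{apx:proofs}.
\end{proof}

\begin{remark}
In~\cite{SGRL}, the functions $\cN$ and $\cM$ are introduced by an existence statement, \cite[Proposition 4.1]{SGRL}, and they depend on unspecified constants. The properties required of them there imply~\eqref{eq:admissible} on summing a geometric series. Proposition~\ref{prop:admissible} replaces that existence statement. We prove consistency for \emph{every} admissible pair, so nothing is lost through our particular choice.

The geometric bound is stated in~\cite{SGRL} for $r=0$ as well. That case cannot hold with a constant independent of $\theta$, since $\bY_\theta(1)_t-\bY_\theta(0)_t=\sum_{i,j}\theta_{i,j}^\emptyset\,\bX^{(j)}_{0,t}\,e_i$. It plays no role in the consistency theorem, where $r\ge r_0\ge1$.
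\end{remark}

\section{Expected Signature Matching Method}\label{sec:esmm}

Fix any admissible pair $(\cN,\cM)$.

\subsection{Polynomial Form of the Picard Iterations}

\begin{theorem}\label{thm:polynomial}
For each $r$, there are finitely many polynomial maps $\alpha_{r,J}:\Theta\to\tV$, indexed by words $J$, such that
\[
 \bY_\theta(r)_T=\sum_J\alpha_{r,J}(\theta)\,\bX^J_{0,T}
 \qquad\text{whenever }\|\bX\|_p<\cN(\|\theta\|).
\]
\end{theorem}

\begin{proof}
For BV paths, $\bY_\theta(r)_T=\Phi^r_{0,T}(\bone)$ by~\eqref{eq:admissible} and Remark~\ref{rem:cutoff}. Each $Q_j$ is affine in $\theta$, so every monomial $\Pi(\bone)$ in~\eqref{eq:expansion} is a polynomial in $\theta$. This gives the formula for BV paths. They are dense in the open set $\{\|\bX\|_p<\cN(\|\theta\|)\}$, and both sides are continuous in $\bX$ by (R2) and (R3).
\end{proof}

\subsection{The Estimator}
Let $\bX$ be a random element of $G\Omega_p(U)$, for instance the Stratonovich lift of $(t,W_t)$. Split $\Theta$ into a subspace of known parameters and a subspace of unknown parameters, and identify the latter with $\R^d$. The known component $\theta_0^{\mathrm{kn}}$ is fixed, and for $\theta\in\R^d$ we write $\btheta\coloneqq(\theta_0^{\mathrm{kn}},\theta)\in\Theta$. Fix $\xi>0$, and put
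\[
 \Theta_\xi\coloneqq\{\theta\in\R^d:\cN(\|\btheta\|)\ge\xi\},\qquad E_\xi\coloneqq\{\|\bX\|_p<\xi\}.
\]
Choose words $I_1,\dots,I_d$ in $\{0,\dots,m\}$ of length at most $q$, and let $\pi:\tV\to\R^d$ be the projection onto these coordinates. For $\theta\in\Theta_\xi$, define
\[
 P_r(\theta)\coloneqq\E\big[\pi\,\bY_{\btheta}(r)_T\,\chi_{E_\xi}\big],\qquad
 P(\theta)\coloneqq\E\big[\pi\,(\bY_{\btheta})_T\,\chi_{E_\xi}\big],
\]
where $\chi_{E_\xi}$ is the indicator of $E_\xi$. The integrands are measurable by (R3) and bounded by~\eqref{eq:admissible}. By Theorem~\ref{thm:polynomial}, $P_r$ is a polynomial whose coefficients are determined by the restricted expected signature $\E[\bX^J_{0,T}\chi_{E_\xi}]$, which is finite by (R2). Taking expectations in~\eqref{eq:admissible} gives
\begin{equation}\label{eq:bias}
 \|P_r(\theta)-P(\theta)\|_\infty\le\Lambda\,\xi\,\rho^{-r}\qquad(\theta\in\Theta_\xi,\ r\ge1).
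\end{equation}

Let $\theta_0$ be the true value of the unknown parameter, and let $\sigma_1,\sigma_2,\dots$ be independent samples. The ESMM estimates $\theta_0$ by solving the $d$ polynomial equations
\begin{equation}\label{eq:esmm}
 P_r(\theta)=\widehat P_N,\qquad\text{where}\quad
 \widehat P_N\coloneqq\frac1N\sum_{i=1}^N\pi\,\bY_{\btheta_0}(\sigma_i)_T\;\chi_{E_\xi}(\sigma_i).
\end{equation}

\subsection{Consistency}
Let $B_\varepsilon(\theta_0)$ denote the open ball for $\|\cdot\|_\infty$. As in~\cite{SGRL}, differentiability at $\theta_0$ includes the condition that $\theta_0$ is an interior point of $\Theta_\xi$.

\begin{theorem}[{\cite[Theorem 5.11]{SGRL}}]\label{thm:consistency}
Assume that $P$ is differentiable at $\theta_0\in\Theta_\xi$ and that its Jacobian $\mathrm J_P(\theta_0)$ is invertible. Then the following holds with probability one. For every $\varepsilon>0$, there are $N_0,r_0\in\mathbb N$ such that~\eqref{eq:esmm} has a solution $\theta_{r,N}\in B_\varepsilon(\theta_0)$ whenever $N\ge N_0$ and $r\ge r_0$.

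Moreover, there is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, one may take $r_0$ to be the least positive integer with
\begin{equation}\label{eq:r0}
 \rho^{-r_0}<\frac{(1-\rho^{-1})\,\beta\,(1/p)!}{16\,C^{1/p}\,\xi\,\|\mathrm J_P(\theta_0)^{-1}\|_\infty}\;\varepsilon .
\end{equation}
In the setting fixed above, $\varepsilon_0$ is determined by $\theta_0$, the words $I_1,\dots,I_d$, and the restricted expected signature of $\bX$.
\end{theorem}

\begin{proof}
Write $H\coloneqq\mathrm J_P(\theta_0)^{-1}$. By differentiability, there is $\varepsilon_0>0$ such that $B_{\varepsilon_0}(\theta_0)\subset\Theta_\xi$ and
\begin{equation}\label{eq:linearize}
 \big\|\theta-\theta_0-H\big(P(\theta)-P(\theta_0)\big)\big\|_\infty\le\tfrac12\|\theta-\theta_0\|_\infty
 \qquad\text{for }\theta\in B_{\varepsilon_0}(\theta_0).
\end{equation}
This choice involves only $\theta_0$ and the function $P=\lim_rP_r$, so $\varepsilon_0$ has the stated dependence. It suffices to treat $\varepsilon\le\varepsilon_0$.

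By the strong law of large numbers, $\widehat P_N\to P(\theta_0)$ on an event of probability one, which does not depend on $\varepsilon$. On this event, choose $N_0$ so that $\|H(\widehat P_N-P(\theta_0))\|_\infty\le\varepsilon/8$ for $N\ge N_0$. Condition~\eqref{eq:r0} says exactly that $\|H\|_\infty\Lambda\xi\rho^{-r_0}<\varepsilon/8$. So by~\eqref{eq:bias}, $\|H(P-P_r)\|_\infty\le\varepsilon/8$ on $\Theta_\xi$ for $r\ge r_0$.

For such $N$ and $r$, consider the polynomial map
\[
 G(\theta)\coloneqq\theta-H\big(P_r(\theta)-\widehat P_N\big)
\]
on the closed cube $D\coloneqq\{\|\theta-\theta_0\|_\infty\le\varepsilon/2\}$. We have
\[
 G(\theta)-\theta_0=\Big[\theta-\theta_0-H\big(P(\theta)-P(\theta_0)\big)\Big]+H\big(P(\theta)-P_r(\theta)\big)+H\big(\widehat P_N-P(\theta_0)\big).
\]
The three terms have norms at most $\varepsilon/4$, $\varepsilon/8$ and $\varepsilon/8$, so $G$ maps $D$ into itself. By Brouwer's theorem, $G$ has a fixed point $\theta_{r,N}\in D\subset B_\varepsilon(\theta_0)$. Since $H$ is invertible, this point solves~\eqref{eq:esmm}.
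\end{proof}

\begin{remark}
It is shown in~\cite[Proposition 5.12]{SGRL} that $P$ is differentiable almost everywhere. For the pair in Proposition~\ref{prop:admissible}, our argument shows that $P$ is real analytic on $\{\theta:\cN(\|\btheta\|)>\xi\}$, which is the interior of $\Theta_\xi$. Indeed, Section~\ref{sec:quadratic} applies equally to complex $\theta$ with $\cN(\|\btheta\|)>\xi$. For such $\theta$, Theorem~\ref{thm:picard} bounds $\sum_J\alpha_{r,J}(\btheta)\bX^J_{0,T}$ by $3/2$ when $\|\bX\|_p<\xi$, first for BV paths and then in general by (R2). The polynomials $P_r$ are therefore uniformly bounded on this open subset of $\mathbb C^d$. By Montel's theorem, a subsequence converges to a holomorphic function, which equals $P$ at real points by~\eqref{eq:bias}.
\end{remark}

\appendix

\section{Notation and Conventions}\label{apx:notation}

\begin{center}
\small
\begin{tabular}{lll}
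\toprule
Symbol & Description & Section\\
\midrule
$\ell$, $\|\bX\|_p$ & $\lfloor p\rfloor$ and $d_p(\bX,\mathbf 0)$ & \ref{sec:prelim}\\
$Q_j$, $b$ & bilinear maps and a bound on their norms & \ref{sec:quadratic}\\
$\Phi_{s,t}$, $\Phi^r_{s,t}$ & solution map of~\eqref{eq:quadratic} and its $r$th Picard iteration & \ref{sec:quadratic}\\
$c$ & the constant in Theorem~\ref{thm:bound} & \ref{sec:quadratic}\\
$\cN$, $\cM$ & noise threshold and radius of modification & \ref{sec:sde}\\
$\rho$, $\Lambda$ & rate and constant in~\eqref{eq:admissible} & \ref{sec:sde}\\
$\Theta_\xi$, $E_\xi$ & permitted parameters and the small noise event & \ref{sec:esmm}\\
$P$, $P_r$, $\widehat P_N$ & exact, approximate and empirical expected signatures & \ref{sec:esmm}\\
\bottomrule
\end{tabular}
\end{center}
\medskip

For a matrix, $\|\cdot\|_\infty$ is the operator norm induced by the maximum norm on $\R^d$.

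\section{Proofs of Lemmas and Propositions}\label{apx:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) We use induction on $r$, treating $z$ as a term indexed by the empty word. By~\eqref{eq:picard} and the shuffle identity, an index $j$ and two terms $\bX^I\Pi$ and $\bX^J\Pi'$ of $\Phi^r$ contribute
\[
 \Big(\int_s^t\bX^I_{s,u}\bX^J_{s,u}\,dX^j_u\Big)\,Q_j(\Pi,\Pi')=\sum_{w\in I\shuffle J}\bX^{(w,j)}_{s,t}\,Q_j(\Pi,\Pi')
\]
to $\Phi^{r+1}$. The length of $(w,j)$ and the order of $Q_j(\Pi,\Pi')$ both equal $|I|+|J|+1$.

(2) We may assume $z\ne0$. As long as the solution has norm at most $2\|z\|$, equation~\eqref{eq:quadratic} gives
\[
 \|y_u-z\|\le4(n+1)b\|z\|^2L(s,t)\le\eta\|z\|<\|z\| .
\]
So its norm never reaches $2\|z\|$, and the solution exists and obeys this bound on all of $[s,t]$.

(3) We prove the estimate uniformly in $t$, by induction on $r$. The case $r=0$ follows from (2). Omitting the argument $z$, we have
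\[
 \Phi_{s,t}-\Phi^{r+1}_{s,t}=\sum_{j=0}^n\int_s^t\Big[Q_j\big(\Phi_{s,u}-\Phi^r_{s,u},\,\Phi_{s,u}\big)+Q_j\big(\Phi^r_{s,u},\,\Phi_{s,u}-\Phi^r_{s,u}\big)\Big]\,dX^j_u .
\]
Both $\Phi_{s,u}$ and $\Phi^r_{s,u}$ are $O(\|z\|)$ uniformly in $u$, so each iteration gains one power of $\|z\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible}]
By (R3) and density, it suffices to check~\eqref{eq:admissible} for BV paths with $\|\bX\|_p<\cN(\|\theta\|)$. Take $z=\bone$, $b=1+\|\theta\|$ and $\kappa=b\|\bX\|_p/c$. Since $\|\bX\|_p<c^2/(\rho b^2)$ and $c\le1\le b$, we have
\[
 \kappa\le\rho^{-1}\qquad\text{and}\qquad\kappa^2\le\rho^{-1}\|\bX\|_p .
\]
By Theorems~\ref{thm:bound} and~\ref{thm:picard}, the paths $\Phi_{0,\cdot}(\bone)$ and $\Phi^r_{0,\cdot}(\bone)$ are bounded by $3/2<2$. By Remark~\ref{rem:cutoff}, they equal $\bY_\theta$ and $\bY_\theta(r)$, which gives the first bound in~\eqref{eq:admissible}. For $r\ge1$, Theorem~\ref{thm:picard} also gives
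\[
 \|\bY_\theta(r)_t-(\bY_\theta)_t\|\le\kappa^{r-1}\kappa^2\le\rho^{-r}\|\bX\|_p\le\Lambda\rho^{-r}\|\bX\|_p .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.~Aitchison and S.~D.~Silvey. Maximum-likelihood estimation of parameters subject to restraints. \emph{Ann. Math. Statist.}, 29:813--828, 1958.

\bibitem{Bailleul} I.~Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.}, 31:901--934, 2015.

\bibitem{BZ} F.~Baudoin and X.~Zhang. Taylor expansion for the solution of a stochastic differential equation driven by fractional Brownian motions. \emph{Electron. J. Probab.}, 17, 2012.

\bibitem{BGLY} Y.~Boutaib, L.~G.~Gyurk\'o, T.~Lyons, and D.~Yang. Dimension-free Euler estimates of rough differential equations. \emph{Rev. Roumaine Math. Pures Appl.}, 59, 2014.

\bibitem{CCHH} T.~Carrondo, C.~Cuchiero, P.~P.~Hager, and F.~N.~Harang. Dynamic universal approximation via signature controlled differential equations. arXiv:2607.13886, 2026.

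\bibitem{CST} C.~Cuchiero, S.~Svaluto-Ferro, and J.~Teichmann. Signature SDEs from an affine and polynomial perspective. arXiv:2302.01362, 2023.

\bibitem{Davie} A.~M.~Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, Art. ID abm009, 2008.

\bibitem{FZ} Q.~Feng and X.~Zhang. Taylor expansions and Castell estimates for solutions of stochastic differential equations driven by rough paths. arXiv:1209.4624.

\bibitem{FV} P.~Friz and N.~Victoir. Euler estimates for rough differential equations. \emph{J. Differential Equations}, 244:388--412, 2008.

\bibitem{Koshiba} Z.~Koshiba. A theorem equivalent to the Brouwer fixed point theorem. \emph{Proc. Japan Acad.}, 47(5), 1971.

\bibitem{LCL} T.~Lyons, M.~Caruana, and T.~L\'evy. \emph{Differential Equations Driven by Rough Paths}. Lecture Notes in Mathematics 1908. Springer, 2007.

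\bibitem{LQ} T.~Lyons and Z.~Qian. \emph{System Control and Rough Paths}. Oxford University Press, 2002.

\bibitem{LY} T.~Lyons and D.~Yang. The theory of rough paths via one-forms and the extension of an argument of Schwartz to rough differential equations. \emph{J. Math. Soc. Japan}, 67, 2015. arXiv:1503.06175.

\bibitem{PL} A.~Papavasiliou and C.~Ladroue. Parameter estimation for rough differential equations. \emph{Ann. Statist.}, 39:2047--2073, 2011.

\bibitem{SGRL} P.~Semnani, V.~Guan, E.~Robeva, and D.~Lee. Path-dependent SDEs: solutions and parameter estimation. arXiv:2505.22646, 2025.

\end{thebibliography}

\end{document}
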